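\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Rk}{{\rm Rk}}
\newcommand{\score}{{\rm sc}}
\newcommand{\eps}{\varepsilon}

\title{Multiplicity codes and list decoding up to capacity in the sum-rank metric for any block shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linearized Reed-Solomon codes of rate $R$ correct a fraction $(1-R)/2$ of sum-rank errors, which is the most that unique decoding allows. List decoding allows more, but explicit codes were known to approach its capacity only in the limit of very elongated blocks. We attain the capacity for every fixed block shape, with explicit linear codes and deterministic polynomial-time decoders. For square blocks, the fraction of corrected errors is at least $1-\sqrt{R}-\eps$. Our first codes are univariate multiplicity codes with their symbols written as matrices, over any prime field with at least as many elements as there are blocks. Our second codes have arbitrarily many blocks over one fixed field of large characteristic, and their list size is constant. Both results follow from a general theorem: when each symbol of a codeword is required to lie on an algebraic variety of bounded degree, all such codewords can be listed as soon as the codimensions add up to slightly more than the dimension of the code. The proof extends the hidden-derivative method for Reed-Solomon codes from finite sets to varieties of positive dimension.
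\end{abstract}

\section{Introduction} \label{sec intro}

The \textit{sum-rank metric} measures a tuple of $\ell$ matrices by adding up their ranks. It was proposed in \cite{multishot} to count the packets that an adversary corrupts over $\ell$ uses of a linearly coded network. Over fields with more than $\ell$ elements, its unique decoding problem was settled by Mart{\'i}nez-Pe\~{n}as \cite{linearizedRS}, whose \textit{linearized Reed-Solomon codes} meet the Singleton bound. At rate $R$, they correct a fraction $(1-R)/2$ of errors in polynomial time \cite{secure-multishot}.

To correct more errors, the decoder must be allowed to return a short list. Let the blocks be $\eta \times m$ matrices with $\eta \leq m$. A volume argument shows that a code with short lists at relative radius $\rho$ has rate at most $R^*(\rho)+o(1)$, where $R^*$ is the piecewise linear function that equals
$$ (1-\rho)\left(1-\frac{\eta}{m}\rho\right) $$
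at the multiples of $1/\eta$. Random codes over large fields approach this rate (see \cite{ding, guruswami-resch} for one block), so we call it the \textit{list-decoding capacity}. The problem is to approach it with explicit codes and efficient decoders. For the Hamming metric, which is the case $\eta = 1$, this was first done over large alphabets by Guruswami and Rudra \cite{guruswami-rudra}.

Linearized Reed-Solomon codes do not solve this problem in general, since some of them have exponential lists immediately beyond half their minimum distance \cite{puchinger-rosenkilde, raviv}. Subcodes of Gabidulin codes \cite{gwx} and of linearized Reed-Solomon codes \cite{shang} can be list decoded efficiently at rates close to $1-\rho$, and random Gabidulin codes have short lists at such rates \cite{yuan-zhu}. All these results concern the limit $\eta/m \to 0$, in which $R^*(\rho)$ tends to $1-\rho$. The rank-metric codes in \cite{xing-yuan} pass half the distance for ratios $\eta/m$ up to $1/2$, without reaching capacity. We know of no earlier explicit codes that approach $R^*$ for any fixed shape with $\eta \geq 2$, even for $2 \times 2$ blocks.

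In this work, we solve the problem for every fixed block shape (Theorem \ref{th capacity}). We give two families of $\Fq$-linear codes of rate $R^*(\rho)-\eps$, with deterministic polynomial-time list decoders up to relative radius $\rho$. The first consists of the univariate \textit{multiplicity codes} \cite{rosenbloom, kopparty}, where the first $\eta m$ derivatives of a polynomial at a point are written as an $\eta \times m$ matrix. It exists over every prime field of size $q \geq \ell$, so it needs no larger base field than linearized Reed-Solomon codes do. In the second family, $q$ is fixed while $\ell$ grows, and the list size is constant. For square blocks, both families correct a fraction $\rho$ of errors at rate at least $(1-\rho)^2-\eps$, whereas unique decoding requires rate at most $1-2\rho$.

We use only one property of the metric: the matrices within rank distance $b$ of a given matrix form an algebraic variety of codimension $(\eta-b)(m-b)$. We prove that our codes can be decoded from \textit{any} varieties of bounded degree, provided that the codimensions of the varieties met by a codeword add up to slightly more than the dimension of the code (Theorems \ref{th multiplicity} and \ref{th fixed field}). The codes do not depend on the varieties. In particular, the same codes can be used when the receiver does not know the network.

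Our starting point is the method of \textit{hidden derivatives}, by which Brakensiek, Chen, Putterman, Zhang and Zheng \cite{bcpzz} recently list decoded Reed-Solomon codes over prime fields up to capacity (see also \cite{jeronimo, hks}). From these works we take the idea of interpolating a differential equation in derivatives that the decoder never receives, the reversed Taylor expansion, and the use of weighted degrees. In their setting, each symbol lies in a set of bounded size. A rank-metric ball is instead as large as a fixed power of the alphabet, so it cannot be treated point by point. Our main step (Proposition \ref{prop local}) shows that a variety of codimension $c$ yields $c$ times the vanishing order of one Reed-Solomon symbol. The degree of the variety affects the number of hidden derivatives, but not the decoding radius.

The results have limitations. The characteristic must be large. The exponent of the running time depends on $\eta$, $m$ and $\eps$, and is far too large for practical use. Thus the case of a single square block of growing size remains open. Finally, our codes are linear over $\Fq$ rather than over $\mathbb{F}_{q^m}$, and they need not have maximum sum-rank distance.

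The paper is arranged as follows. In Section \ref{sec constraints}, we bound the rate of list-decodable codes and describe sum-rank balls by algebraic constraints (Definition \ref{def constraint}). In Section \ref{sec multiplicity}, we decode multiplicity codes from such constraints (Theorem \ref{th multiplicity}). In Section \ref{sec fixed field}, we pass to a fixed field (Theorem \ref{th fixed field}). In Section \ref{sec particular}, we apply both theorems to the sum-rank metric (Theorem \ref{th capacity}) and to multishot network coding.

\section{Sum-rank balls and algebraic constraints} \label{sec constraints}

In this section, we prove the upper bound on the rate, and we set up the decoding problem that the next two sections solve. Throughout the paper, $\Fq$ is a finite field of characteristic $p$, $\overline{\mathbb{F}}_q$ is its algebraic closure, and $0 \in \mathbb{N}$.

\subsection{The sum-rank metric and its list-decoding capacity}

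Fix integers $1 \leq \eta \leq m$, and write $N = \eta m$ and $n = \ell\eta$. We identify $\Fq^{\eta \times m}$ with $\Fq^N$ by reading a matrix row by row.

\begin{definition} [\textbf{Sum-rank metric \cite{multishot, linearizedRS}}]
The sum-rank distance between $\mathbf{B} = (B_1, \ldots, B_\ell)$ and $\mathbf{C} = (C_1, \ldots, C_\ell)$ in $(\Fq^{\eta \times m})^\ell$ is
$$ {\rm d_{SR}}(\mathbf{B},\mathbf{C}) = \sum_{i=1}^\ell \Rk(B_i - C_i). $$
The rate of a code $\mathcal{C} \subseteq (\Fq^{\eta \times m})^\ell$ is $\log_q(\# \mathcal{C})/(N\ell)$. A list decoder up to relative radius $\rho$ receives any word $\mathbf{B}$ and returns all $\mathbf{C} \in \mathcal{C}$ with ${\rm d_{SR}}(\mathbf{B},\mathbf{C}) \leq \rho n$.
\end{definition}

\begin{definition} [\textbf{Capacity}]
Let $\psi : [0,\eta] \longrightarrow \mathbb{R}$ be given by $\psi(b) = (\eta-b)(m-b)$ for $b = 0,1,\ldots,\eta$, and by linear interpolation between consecutive integers. For $0 \leq \rho \leq 1$, we define
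$$ R^*(\rho) = \psi(\rho\eta)/N. $$
\end{definition}

The function $\psi$ is convex and decreasing, and its slopes have absolute value less than $\eta+m$. Since chords of a convex function lie above it, we have that $R^*(\rho) \geq (1-\rho)(1-\rho\eta/m)$. The next bound is the usual volume argument (compare \cite{ding, puchinger-rosenkilde}).

\begin{proposition} \label{prop converse}
Let $\mathcal{C} \subseteq (\Fq^{\eta \times m})^\ell$ be any code of rate at least $R^*(\rho)+\eps$. Some ball of radius $\rho n$ contains at least $q^{\eps N\ell-\eta-m}$ codewords.
\end{proposition}
\begin{proof}
A uniformly random matrix has rank at most $b$ with probability at least $q^{-\psi(b)}$. Indeed, its first $b$ rows lie in some space of dimension $b$, and each of the other $\eta-b$ rows falls in that space with probability $q^{b-m}$.

Write $\tau = \lfloor \rho n \rfloor$ as $b_1+\cdots+b_\ell$, where each $b_i$ is $\lfloor \tau/\ell \rfloor$ or $\lceil \tau/\ell \rceil$. Then
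$$ \sum_{i=1}^\ell \psi(b_i) = \ell\,\psi(\tau/\ell) \leq R^*(\rho)N\ell+\eta+m. $$
Hence a ball of radius $\tau$ with uniformly random center contains at least $q^{\eps N\ell-\eta-m}$ codewords on average.
\end{proof}

\subsection{Algebraic constraints}

From here to the end of Section \ref{sec fixed field}, $N$ may be any positive integer, except in Lemma \ref{lemma determinantal}. We write $\mathbf{Z} = (Z_0, \ldots, Z_{N-1})$.

\begin{definition} [\textbf{Algebraic constraints}] \label{def constraint}
A constraint of degree $\delta$ on $\Fq^N$ is a tuple $\mathcal{V} = (V_1, \ldots, V_N)$, where $V_c \subseteq \overline{\mathbb{F}}_q^{\,N}$ is the zero set of a given linearly independent list of polynomials in $\Fq[\mathbf{Z}]$ of degree at most $\delta$, and
$$ \dim(V_c) \leq N-c. $$
The sets $V_c$ may be reducible, singular or empty. The score of $\mathbf{z} \in \Fq^N$, denoted by $\score_{\mathcal{V}}(\mathbf{z})$, is the largest $c$ such that $\mathbf{z} \in V_c$, or $0$ if there is none. Given constraints $\mathcal{V}_1, \ldots, \mathcal{V}_\ell$, the total score of $(\mathbf{z}_1, \ldots, \mathbf{z}_\ell) \in (\Fq^N)^\ell$ is $\sum_{i=1}^\ell \score_{\mathcal{V}_i}(\mathbf{z}_i)$.
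\end{definition}

Rank conditions give such constraints. The sum-rank metric corresponds to the case $y = \eta$ and $A = I_\eta$ of the following lemma.

\begin{lemma} \label{lemma determinantal}
Let $N = \eta m$, and let $A \in \Fq^{y \times \eta}$ and $B \in \Fq^{y \times m}$ be such that $(A \mid B)$ has rank $y$. There is an explicit constraint $\mathcal{V}$ of degree $m$ such that, for all $C \in \Fq^{\eta \times m}$,
$$ \score_{\mathcal{V}}(C) \geq (y-b)(m-b), \quad \textrm{where } b = \Rk(B-AC). $$
\end{lemma}
\begin{proof}
For $0 \leq b < \min\{y,m\}$, let $W_b$ be the set of matrices $C$ over $\overline{\mathbb{F}}_q$ with $\Rk(B-AC) \leq b$. It is defined by minors of order $b+1 \leq m$.

If $C \in W_b$, then there is a subspace $\mathcal{U} \subseteq \overline{\mathbb{F}}_q^{\,y}$ of dimension $y-b$ such that $\mathbf{u}AC = \mathbf{u}B$ for all $\mathbf{u} \in \mathcal{U}$. The map $\mathbf{u} \mapsto \mathbf{u}A$ is then injective on $\mathcal{U}$, because $(A \mid B)$ has rank $y$. Hence, for each $\mathcal{U}$, these equations on $C$ either have no solution or define an affine space of codimension $(y-b)m$. The spaces $\mathcal{U}$ form a Grassmannian of dimension $(y-b)b$. Thus $W_b$ is empty or
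$$ \dim(W_b) \leq N-(y-b)(m-b). $$
The integers $(y-b)(m-b)$ are positive and distinct. We set $V_c = W_b$ if $c = (y-b)(m-b)$, and $V_c = \varnothing$ for the other values of $c$.
\end{proof}

The next lemma is the only place where the geometry of a constraint enters the decoder. It says that few linear conditions force a polynomial into a power of the ideal of a variety.

\begin{lemma} \label{lemma division}
There exists an integer $\delta' = \delta'(N,\delta) \geq 1$ with the following property. Let $I \subseteq \Fq[\mathbf{Z}]$ be generated by polynomials of degree at most $\delta$, and let its zero set have dimension at most $N-c$, where $1 \leq c \leq N$. For all integers $e,w \geq 1$, there is a linear map $\pi$, defined on the polynomials of degree at most $w$, whose kernel is contained in $I^e$ and whose rank is at most
$$ 2^N (e\delta')^c (w+1)^{N-c}. $$
It can be computed with a number of field operations bounded in terms of $N,\delta,e,w$.
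\end{lemma}
\begin{proof}
Fix a graded monomial order. By \cite{dube}, $I$ has a Gr\"obner basis $\mathcal{G}$ whose degrees are at most some $\delta'(N,\delta)$, and computing it takes a bounded number of field operations. The zero set of the leading monomials of $\mathcal{G}$ has the same dimension as that of $I$ \cite[Chapter 9, Section 3]{cox}. Therefore it contains no coordinate subspace of dimension $N-c+1$. In other words, for every choice of $N-c+1$ variables, the leading monomial of some $G \in \mathcal{G}$ involves only those variables.

Let $\pi$ send each monomial to its remainder on division by the list $(G^e)_{G \in \mathcal{G}}$, and extend it linearly. Then $F-\pi(F) \in I^e$ for all $F$, and $\pi$ does not increase degrees. A monomial with $N-c+1$ exponents that are at least $e\delta'$ is divisible by the leading monomial of some $G^e$. So every monomial of a remainder has at least $c$ exponents smaller than $e\delta'$. There are at most $\binom{N}{c}(e\delta')^c(w+1)^{N-c}$ such monomials of degree at most $w$.
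\end{proof}

\section{Decoding multiplicity codes from algebraic constraints} \label{sec multiplicity}

In this section, we show that all messages of large total score satisfy one algebraic differential equation, and we then solve that equation.

\subsection{Multiplicity codes}

The $j$-th Hasse derivative of $f = \sum_i f_i T^i \in \Fq[[T]]$ is $f^{(j)} = \sum_i \binom{i}{j} f_i T^{i-j}$. We write
$$ J_t(f) = (f_0, f_1, \ldots, f_{t-1}) \in \Fq^t. $$
For a polynomial $Q$ in the variables $Y_0, \ldots, Y_r$ with coefficients in $\Fq[[T]]$, we write
$$ Q[f] = Q(f^{(0)}, f^{(1)}, \ldots, f^{(r)}) \in \Fq[[T]]. $$
We use the same notation over $\Fq[x]$. Hasse derivatives commute with the substitution $x = \alpha+T$, for all $\alpha \in \Fq$.

\begin{definition} [\textbf{Multiplicity codes \cite{rosenbloom, kopparty}}] \label{def multiplicity}
Given distinct $\alpha_1, \ldots, \alpha_\ell \in \Fq$ and $1 \leq k \leq N\ell$, we define
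$$ \mathcal{C}_{N,k} = \left\{ \big( J_N(f(\alpha_1+T)), \ldots, J_N(f(\alpha_\ell+T)) \big) \mid f \in \Fq[x],\ \deg(f) < k \right\} \subseteq (\Fq^N)^\ell. $$
\end{definition}

This code is $\Fq$-linear. Its dimension is $k$, since a polynomial that gives the zero word has $N\ell$ zeros counted with multiplicity.

\subsection{Local interpolation}

In this subsection, we work at one position of the code. A codeword displays $N$ derivatives there, but we use $s$ more, which remain hidden as in \cite{bcpzz}. For a set $\mathcal{M}$ of monomials, we denote its span over $\Fq[[T]]$ by $\Fq[[T]]\mathcal{M}$.

\begin{proposition} \label{prop local}
Let $N,\delta \geq 1$ and $0 < \eps \leq 1$. There exist positive integers $r,\mu,D$ with
$$ D \leq (1+\eps)\mu, $$
and a non-empty set $\mathcal{M}$ of monomials in $Y_0, \ldots, Y_r$ of degree at most $D$, all independent of $q$, with the following property. For every constraint $\mathcal{V}$ of degree $\delta$ on $\Fq^N$, there is a system of at most $\eps\mu \cdot \#\mathcal{M}$ homogeneous $\Fq$-linear equations on $Q \in \Fq[[T]]\mathcal{M}$ whose solutions satisfy
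\begin{equation} \label{eq local vanishing}
Q[f] \equiv 0 \pmod{T^{\,\mu \cdot \score_{\mathcal{V}}(J_N(f))}}, \quad \textrm{for all } f \in \Fq[[T]].
\end{equation}
The equations involve only $Q$ modulo $T^{N\mu}$, and they can be computed with a bounded number of field operations.
\end{proposition}
\begin{proof}
Put $\gamma = \eps/4$. Let $\lambda \geq 5/\gamma$ be an integer, to be chosen at the end, and define
$$ s = \lceil \exp((1+\gamma)\lambda) \rceil, \qquad \mu = \lambda s^2, \qquad r = N+s-1. $$
We rename the hidden variables as $U_j = Y_{N-1+j}$, for $j = 1, \ldots, s$. For $\mathbf{a} \in \mathbb{R}_{\geq 0}^s$, we write $|\mathbf{a}| = \sum_j a_j$ and $\|\mathbf{a}\| = \sum_j j a_j$. We proceed in four steps.

\medskip
\textit{Step 1: The monomials.} Let $H = \sum_{j=1}^s 1/j \leq (1+\gamma)\lambda+2$, and define
$$ \mathcal{A} = \{ \mathbf{a} \in \mathbb{N}^s \mid \|\mathbf{a}\| \leq s^3,\ |\mathbf{a}| \leq (1+\gamma)s^2H \}. $$
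Let $\mathcal{M}$ consist of all products of a monomial in $Y_0, \ldots, Y_{N-1}$ of degree at most $s^2$ and a monomial $\mathbf{U}^{\mathbf{a}}$ with $\mathbf{a} \in \mathcal{A}$. The largest degree $D$ in $\mathcal{M}$ satisfies
$$ D \leq s^2\big((1+\gamma)^2\lambda+5\big) \leq (1+4\gamma)\lambda s^2 = (1+\eps)\mu. $$

The simplex $\Delta(w) = \{ \mathbf{a} \in \mathbb{R}_{\geq 0}^s \mid \|\mathbf{a}\| \leq w \}$ has volume $w^s/(s!)^2$. The mean of $|\mathbf{a}|$ over it is the value at its barycenter, which is $wH/(s+1)$. By Markov's inequality, the condition $|\mathbf{a}| \leq (1+\gamma)s^2H$ holds on a fraction at least $\gamma/(1+\gamma) \geq \gamma/2$ of $\Delta(s^3)$. Rounding down the coordinates of such a point gives an element of $\mathcal{A}$, and the points that round to a given element have volume at most $1$. Therefore
\begin{equation} \label{eq many monomials}
\#\mathcal{M} = \binom{s^2+N}{N} \#\mathcal{A} \geq \frac{(s^2+1)^N}{N!} \cdot \frac{\gamma}{2} \cdot \frac{s^{3s}}{(s!)^2}.
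\end{equation}

\medskip
\textit{Step 2: A change of variables.} For all $f \in \Fq[[T]]$, we have the reversed Taylor expansion
$$ f_i = \sum_{j \geq i} \binom{j}{i} (-T)^{j-i} f^{(j)}. $$
It suffices to check it for $f = T^h$, where it follows from $\binom{j}{i}\binom{h}{j} = \binom{h}{i}\binom{h-i}{j-i}$ and the binomial theorem. For $0 \leq i < N$, define
$$ Z_i = \sum_{j=i}^{r} \binom{j}{i} (-T)^{j-i} Y_j. $$
The omitted terms have $j-i > s$, so that
\begin{equation} \label{eq Z approximates}
Z_i[f] \equiv f_i \pmod{T^s}.
\end{equation}

This change of variables is triangular with unit diagonal. Moreover, the coefficient of $U_j$ in $Z_i$ is a multiple of $T^j$. By descending induction on $i$, each $Y_i$ with $i < N$ is therefore an $\Fq[T]$-linear combination of
$$ Z_0, \ldots, Z_{N-1}, \quad TU_1, T^2U_2, \ldots, T^sU_s. $$
Thus a substitution that raises $\|\mathbf{a}\|$ by some amount raises the power of $T$ by at least as much. Hence every $Q \in \Fq[[T]]\mathcal{M}$ has a unique expression
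\begin{equation} \label{eq expansion}
Q = \sum_{\nu \geq 0} \ \sum_{\mathbf{a} \in \mathbb{N}^s,\ \|\mathbf{a}\| \leq s^3+\nu} T^\nu\, \mathbf{U}^{\mathbf{a}}\, F_{\nu,\mathbf{a}}(\mathbf{Z}),
\end{equation}
where $F_{\nu,\mathbf{a}} \in \Fq[\mathbf{Z}]$ has degree at most $s^2$ and depends linearly on $Q$ modulo $T^{\nu+1}$.

\medskip
\textit{Step 3: The equations.} For each $c = 1, \ldots, N$, let $I_c$ be the ideal generated by the polynomials that define $V_c$. Let $\pi_c$ be the map in Lemma \ref{lemma division} for $I_c$, with $w = s^2$ and $e = c\lambda s$. We impose
\begin{equation} \label{eq equations}
\pi_c(F_{\nu,\mathbf{a}}) = 0, \quad \textrm{for all } \nu < c\mu \textrm{ and all } \mathbf{a}.
\end{equation}

Suppose that these equations hold and that $J_N(f) \in V_c$. By (\ref{eq Z approximates}), every element of $I_c$ becomes a multiple of $T^s$ after substituting $Z_i[f]$ for $Z_i$. So every element of $I_c^e$ becomes a multiple of $T^{se} = T^{c\mu}$. This applies to all $F_{\nu,\mathbf{a}}$ with $\nu < c\mu$, and the remaining terms in (\ref{eq expansion}) are already multiples of $T^{c\mu}$. This proves (\ref{eq local vanishing}).

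\medskip
\textit{Step 4: The number of equations.} Fix $c$. The vectors $\mathbf{a}$ in (\ref{eq equations}) satisfy $\|\mathbf{a}\| \leq s^3+c\lambda s^2$. The cubes $\mathbf{a}+[0,1)^s$ are disjoint, and they lie in $\Delta(s^3+(c\lambda+1)s^2)$ because $1+2+\cdots+s \leq s^2$. So the number of these vectors is at most
$$ \frac{s^{3s}}{(s!)^2} \left( 1+\frac{c\lambda+1}{s} \right)^s \leq \frac{s^{3s}}{(s!)^2} \exp(c\lambda+1). $$
By Lemma \ref{lemma division}, the system (\ref{eq equations}) for this $c$ amounts to at most
$$ c\mu \cdot \frac{s^{3s}}{(s!)^2} \exp(c\lambda+1) \cdot 2^N (c\lambda s\delta')^c (s^2+1)^{N-c} $$
scalar equations. By (\ref{eq many monomials}), the ratio of this number to $\mu \cdot \#\mathcal{M}$ is at most
$$ \frac{6N\, 2^N N!}{\gamma} \left( \frac{N\delta'\lambda \exp(\lambda)}{s} \right)^c \leq \frac{6N\, 2^N N!}{\gamma} \big( N\delta'\lambda \exp(-\gamma\lambda) \big)^c. $$
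Since $c \geq 1$, this tends to $0$ as $\lambda$ grows. Choose $\lambda$ so that it is at most $\eps/N$ for every $c$, and add over $c = 1, \ldots, N$.
\end{proof}

Observe how the codimension appears in the last step. Asking for vanishing order $c\mu$ multiplies the number of equations by about $\exp(c\lambda)$, while codimension $c$ divides it by about $s^c$. The two effects balance at the same value of $s$ for every $c$. This is why one set of monomials serves all codimensions at once.

\subsection{Solving the differential equation}

Polynomial solutions of algebraic differential equations can be listed by Kopparty's algorithm \cite{kopparty}, which expands them at a non-singular point. In Section \ref{sec fixed field}, the points of expansion are prescribed and may be singular. We therefore give a version that makes no assumption on the point. It is a differential form of the Roth-Ruckenstein recursion \cite{roth}, or of the Newton polygon method.

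\begin{lemma} \label{lemma solving}
Let $Q \in \Fq[[T]][Y_0, \ldots, Y_r]$ be non-zero of total degree at most $D$, and assume that $r < p$. Given $t \geq 1$, put
$$ K = D(r\lceil t/p \rceil+1). $$
There is a set $S \subseteq \Fq^t$ with $\# S \leq (tq+1)^K$ that contains $J_t(f)$ for every $f \in \Fq[[T]]$ with $Q[f] = 0$. For fixed $r$, $D$ and $K$, it can be computed in time $(tq)^{O(1)}$ from the first $(t+r)D+1$ terms in $T$ of $Q$, counted from its first non-zero term.
\end{lemma}
\begin{proof}
Write $\mathbf{Y} = (Y_0, \ldots, Y_r)$ and $\mathbf{v}_i = \left( \binom{i}{0}, \binom{i}{1}, \ldots, \binom{i}{r} \right) \in \Fq^{r+1}$. Then
$$ (f^{(0)}, Tf^{(1)}, \ldots, T^rf^{(r)}) = \sum_{i \geq 0} f_i T^i \mathbf{v}_i. $$
Since $r < p$, the entry $\binom{i}{j}$ is a polynomial in $i$ of degree $j$ over $\mathbb{F}_p$. Hence any $r+1$ vectors $\mathbf{v}_i$ whose indices are distinct modulo $p$ are linearly independent.

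To normalize a non-zero polynomial over $\Fq((T))$ will mean to multiply it by the power of $T$ that puts its coefficients in $\Fq[[T]]$, not all of them in $T\Fq[[T]]$. Let $Q_0$ be the normalization of $Q(Y_0, T^{-1}Y_1, \ldots, T^{-r}Y_r)$. Given a solution $f$, let $Q_{i+1}$ be the normalization of $Q_i(f_i\mathbf{v}_i+T\mathbf{Y})$. Let $\Phi_i \neq 0$ be the reduction of $Q_i$ modulo $T$, let $d_i$ be its degree, and let $\Psi_i$ be its homogeneous part of degree $d_i$. These objects depend only on $f_0, \ldots, f_{i-1}$. By induction, $Q_i$ vanishes at $\sum_{j \geq i} f_jT^{j-i}\mathbf{v}_j$. Thus $\Phi_i(f_i\mathbf{v}_i) = 0$, and $1 \leq d_i \leq D$.

Call $z \in \Fq$ \textit{stationary} at $i$ if $\Phi_i(z\mathbf{v}_i+\mathbf{Y}) = \Psi_i(\mathbf{Y})$. We claim that $d_{i+1} \leq d_i$ and that, in case of equality, $f_i$ is stationary at $i$ and $\Psi_{i+1} = \Psi_i$.

To see this, write $Q_i(f_i\mathbf{v}_i+\mathbf{Y}) = \sum_h G_h$, with $G_h$ homogeneous of degree $h$ in $\mathbf{Y}$. Let $\kappa \leq d_i$ be the least $h$ such that $G_h \not\equiv 0$ modulo $T$. Then $Q_{i+1} = \sum_h T^{h-\nu}G_h$ for some $0 \leq \nu \leq \kappa$. The terms with $h > \nu$ vanish modulo $T$, hence
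$$ d_{i+1} \leq \nu \leq \kappa \leq d_i. $$
If all four numbers are equal, then $\Phi_i(f_i\mathbf{v}_i+\mathbf{Y})$, $\Psi_i$ and $\Psi_{i+1}$ all coincide with $G_\kappa$ modulo $T$. This proves the claim.

Call an index $i < t$ \textit{forced} if $f_i$ is the only stationary value at $i$. By the claim, the indices split into at most $D$ intervals, on each of which $d_i$ and $\Psi = \Psi_i$ are constant. In one such interval, $f_i$ is stationary except possibly at the last index.

Suppose now that there are two stationary values $z \neq z'$ at $i$. Then $\Psi(\mathbf{Y}+(z-z')\mathbf{v}_i) = \Psi(\mathbf{Y})$. Comparing homogeneous parts, we get $\Psi(\mathbf{Y}+X\mathbf{v}_i) = \Psi(\mathbf{Y})$ for an indeterminate $X$. A non-constant polynomial in $r+1$ variables cannot be invariant along $r+1$ independent directions. So, within the interval, such indices lie in at most $r$ classes modulo $p$. We conclude that at most $K$ indices are not forced.

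To compute $S$, run through all choices of at most $K$ indices and of values for $f_i$ at those indices. For each choice, carry out the recursion, taking the unique stationary value at every other index, and discard the choice if that value is missing or not unique. There are at most $(tq+1)^K$ choices. Forming $Q_0$ loses at most $rD$ terms of precision, and each step loses $\nu \leq D$ more. The result follows.
\end{proof}

\subsection{The decoding theorem}

We now combine the two previous subsections.

\begin{theorem} \label{th multiplicity}
Fix $N,\delta \geq 1$ and $0 < \eps \leq 1$. Let $\Fq$ have characteristic $p \geq \ell$, and let $1 \leq k \leq N\ell$. Given any constraints $\mathcal{V}_1, \ldots, \mathcal{V}_\ell$ of degree $\delta$ on $\Fq^N$, the code $\mathcal{C}_{N,k}$ has at most $q^{O(1)}$ codewords of total score at least
$$ k+\eps\ell, $$
and a deterministic algorithm lists them in time $q^{O(1)}$. The implied constants depend only on $N$, $\delta$ and $\eps$.
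\end{theorem}
\begin{proof}
Take $r,\mu,D,\mathcal{M}$ from Proposition \ref{prop local}, applied with $\eps_1 = \eps/(N+1)$. If $p \leq r$, then $k \leq Nr$ and we may examine all codewords. So assume that $p > r$.

We look for $Q = \sum_{M \in \mathcal{M}} Q_M(x)M$, where $Q_M \in \Fq[x]$ and $\deg(Q_M) \leq \eps_1\mu\ell$. For each $i$, we substitute $x = \alpha_i+T$ and impose the equations that Proposition \ref{prop local} attaches to $\mathcal{V}_i$. There are more than $\eps_1\mu\ell \cdot \#\mathcal{M}$ unknowns, and at most that many equations. Thus Gaussian elimination finds a solution $Q \neq 0$.

Let $f$ be the message of a codeword of total score at least $k+\eps\ell$. By (\ref{eq local vanishing}), the polynomial $Q[f]$ has at least $\mu(k+\eps\ell)$ zeros, counted with multiplicity. On the other hand, since $k \leq N\ell$, its degree is at most
$$ \eps_1\mu\ell+(1+\eps_1)\mu(k-1) < \mu(k+\eps_1(N+1)\ell) = \mu(k+\eps\ell). $$
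Hence $Q[f] = 0$.

Apply Lemma \ref{lemma solving} with $T = x$ and $t = k$. Since $k \leq Np$, we have that $K \leq D(rN+1)$, which is a constant. We obtain in time $q^{O(1)}$ a list that contains $J_k(f)$, that is, all the coefficients of $f$. Finally, we discard the candidates whose total score is too small.
\end{proof}

\begin{remark}
For $N = 1$, the code is a Reed-Solomon code and a constraint is a set of at most $\delta$ points. In that case, Theorem \ref{th multiplicity} is the known result on list decoding and list recovery up to capacity \cite{bcpzz, jeronimo}.
\end{remark}

\section{Arbitrarily many blocks over a fixed field} \label{sec fixed field}

In this section, we remove the condition $\ell \leq p$ and make the list size constant. Proposition \ref{prop local} is local, so it applies on any curve. However, when $p$ is fixed, a differential equation may have exponentially many solutions among the messages. We follow the general plan of Guruswami and Xing \cite{guruswami-xing}, who combine a tower of function fields with a precoding of the messages. In our case, Lemma \ref{lemma solving} confines the expansion of a solution at every rational place to a small set, and the precoding lets us assemble these local pieces.

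\subsection{Function fields and precoding}

We use the language of \cite{stichtenoth}, and we denote Riemann-Roch spaces by $\mathcal{L}(\cdot)$. The following lemma collects known properties of the Garcia-Stichtenoth tower.

\begin{lemma} [\textbf{\cite{garcia, shum}}] \label{lemma tower}
Fix $q = q_0^2$. For every $j \geq 1$, there is a function field $F/\Fq$ of genus $g \leq q_0^j$ that is a separable extension of $\Fq(x)$ of degree $q_0^{j-1}$, with the following properties.
\begin{enumerate}
\item
The function $x$ has a single pole $P_\infty$, which is rational.
\item
There are $\ell = (q_0-1)q_0^j$ further rational places $P_1, \ldots, P_\ell$, and $T = x-x(P_i)$ is a local parameter at $P_i$.
\item
A basis of $\mathcal{L}(dP_\infty)$, together with its expansions modulo $T^t$ at $P_1, \ldots, P_\ell$, can be computed in deterministic time polynomial in $\ell$, $d$ and $t$.
\end{enumerate}
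\end{lemma}

The basis in Item 3 is given by the algorithm in \cite{shum}. Its expansions are obtained by Hensel lifting in the equations of the tower, which are unramified at each $P_i$.

For $f \in F$ and $h < p$, put $f^{(h)} = \frac{1}{h!}\, d^hf/dx^h$. If $f$ is regular at $P_i$, then the expansion of $f^{(h)}$ at $P_i$ is the $h$-th Hasse derivative of the expansion of $f$. We denote the first $t$ coefficients of the latter by $J_{t,i}(f) \in \Fq^t$.

\begin{lemma} \label{lemma poles}
There is an effective divisor $E$ of degree at most $4\ell/(q_0-1)$, whose support contains none of $P_1, \ldots, P_\ell$, such that
$$ f^{(h)} \in \mathcal{L}(dP_\infty+2hE), $$
for all $d \geq 0$, all $f \in \mathcal{L}(dP_\infty)$ and all $0 \leq h < p$.
\end{lemma}
\begin{proof}
Let $E$ be the sum of $P_\infty$ and the different of $F/\Fq(x)$. By the Hurwitz formula, $\deg(E) = 2g-1+2q_0^{j-1} \leq 4q_0^j$. The divisor of $dx$ is at most $E$. If the poles of a function $\varphi$ lie in the support of $E$, then $d\varphi$ has no other poles, and each pole order grows by at most one. So passing from $\varphi$ to $d\varphi/dx$ enlarges the pole divisor by at most $2E$. The lemma follows by induction on $h$.
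\end{proof}

For the precoding, we need a linear code of high rate with few codewords in any product of small sets. Such codes come from a standard concatenation, which we describe in Appendix \ref{app precode}.

\begin{lemma} \label{lemma precode}
Fix $q$, $t \geq 1$ and $0 < \gamma < 1/3$. For all large enough $u$, one can construct in deterministic time $u^{O(1)}$ an $\Fq$-linear code $\mathcal{O} \subseteq (\Fq^t)^u$ of dimension at least $(1-3\gamma)tu$ with the following property. Given sets $S_1, \ldots, S_u \subseteq \Fq^t$ of size at most $q^{\gamma t}$, the set $\mathcal{O} \cap (S_1 \times \cdots \times S_u)$ has $O(1)$ elements, and they can be listed in deterministic time $u^{O(1)}$.
\end{lemma}

\subsection{The codes and their decoder}

\begin{theorem} \label{th fixed field}
Fix $N,\delta \geq 1$ and $0 < \eps \leq 1$. There exists $p_0$ such that the following holds for every fixed square $q = q_0^2$ of characteristic $p \geq p_0$. For all large enough $\ell$ of the form $(q_0-1)q_0^j$, and all $1 \leq k \leq (N-\eps)\ell$, one can construct in deterministic time $\ell^{O(1)}$ an $\Fq$-linear code $\mathcal{C} \subseteq (\Fq^N)^\ell$ of dimension $k$ with the following property. Given any constraints $\mathcal{V}_1, \ldots, \mathcal{V}_\ell$ of degree $\delta$ on $\Fq^N$, it has $O(1)$ codewords of total score at least
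$$ k+\eps\ell, $$
and a deterministic algorithm lists them in time $\ell^{O(1)}$. The implied constants depend only on $N$, $\delta$, $\eps$ and $q$.
\end{theorem}
\begin{proof}
\textit{The parameters.} Take $r,\mu,D,\mathcal{M}$ from Proposition \ref{prop local}, applied with $\eps_1 = \eps/(4(N+1))$. Put $\gamma = \eps/(24N)$, and choose an integer
$$ t \geq \max\{ N,\ 2D(r+1)/\gamma \}. $$
None of these numbers depends on $q$, so we may choose $p_0 > \max\{ t,\ 1+44r/\eps \}$. Let $F$ be as in Lemma \ref{lemma tower}. Since $q_0 \geq p$, we have that $g \leq \ell/(p-1)$ and $\deg(E) \leq 4\ell/(p-1)$. Define
$$ u = \left\lfloor \frac{k+\eps\ell/4}{t} \right\rfloor, \qquad d_1 = tu+2g, \qquad d_2 = \lfloor \eps_1\mu\ell \rfloor+g. $$
Then $u \leq \ell$, $u$ grows linearly with $\ell$, and $d_1 < k+\eps\ell \leq N\ell$.

\medskip
\textit{The code.} For large $\ell$, the code in Lemma \ref{lemma precode} has dimension at least
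$$ (1-3\gamma)tu \geq k+\eps\ell/4-t-3\gamma N\ell \geq k. $$
Let $\mathcal{O}$ be a subcode of dimension $k$. By the Riemann-Roch theorem, the map
$$ \mathcal{L}(d_1P_\infty) \longrightarrow (\Fq^t)^u, \qquad f \mapsto (J_{t,1}(f), \ldots, J_{t,u}(f)), $$
is onto, because $d_1-tu > 2g-2$. Fix a linear right inverse $\iota$ of it, and define
$$ \mathcal{C} = \{ (J_{N,1}(f), \ldots, J_{N,\ell}(f)) \mid f \in \iota(\mathcal{O}) \}. $$
A non-zero $f \in \mathcal{L}(d_1P_\infty)$ has fewer than $N\ell$ zeros, so $\mathcal{C}$ has dimension $k$.

\medskip
\textit{Interpolation.} We look for $Q = \sum_{M \in \mathcal{M}} Q_M M$ with $Q_M \in \mathcal{L}(d_2P_\infty)$, whose expansion at each $P_i$ satisfies the equations that Proposition \ref{prop local} attaches to $\mathcal{V}_i$. Since $\dim(\mathcal{L}(d_2P_\infty)) \geq d_2+1-g > \eps_1\mu\ell$, linear algebra gives a solution $Q \neq 0$.

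Let $f \in \iota(\mathcal{O})$ give a codeword of total score at least $k+\eps\ell$. By (\ref{eq local vanishing}), the function $Q[f]$ has at least $\mu(k+\eps\ell)$ zeros. By Lemma \ref{lemma poles}, the number of its poles is at most
\begin{align*}
d_2+D(d_1+2r\deg(E)) & \leq \eps_1\mu\ell+(1+\eps_1)\mu\, tu+\frac{(1+2D+8rD)\ell}{p-1} \\
& \leq \mu\left( k+\frac{\eps\ell}{2} \right)+\frac{22r\mu\ell}{p-1} \ < \ \mu(k+\eps\ell).
\end{align*}
Here we have used that $tu \leq k+\eps\ell/4 \leq N\ell$ and $D \leq 2\mu$. Hence $Q[f] = 0$.

\medskip
\textit{Recovering the messages.} For $i = 1, \ldots, u$, the expansion of $Q$ at $P_i$ is non-zero, and its order in $T$ is at most $d_2$. So we can compute it to the precision needed in Lemma \ref{lemma solving}. Since $r,t < p$, that lemma gives a set $S_i \subseteq \Fq^t$ that contains $J_{t,i}(f)$ for all the functions $f$ above, and
$$ \# S_i \leq (tq+1)^{D(r+1)} \leq q^{2D(r+1)} \leq q^{\gamma t}. $$
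Thus every such $f$ is the image under $\iota$ of an element of $\mathcal{O} \cap (S_1 \times \cdots \times S_u)$. By Lemma \ref{lemma precode}, there are $O(1)$ such elements and we can list them. We encode them and keep the codewords of large enough total score.
\end{proof}

\section{Sum-rank codes and multishot network coding} \label{sec particular}

In this section, we return to $N = \eta m$ and apply the two decoding theorems to the constraints in Lemma \ref{lemma determinantal}.

\subsection{List decoding up to capacity}

The following is the main result of the paper.

\begin{theorem} \label{th capacity}
Fix $1 \leq \eta \leq m$, $0 < \rho < 1$ and $0 < \eps < R^*(\rho)$, and put $k = \lfloor (R^*(\rho)-\eps)N\ell \rfloor$.
\begin{enumerate}
\item
For every $\ell$ with $k \geq 1$ and every field $\Fq$ of characteristic at least $\ell$, the multiplicity code $\mathcal{C}_{N,k} \subseteq (\Fq^{\eta \times m})^\ell$ has a deterministic list decoder up to relative sum-rank radius $\rho$, whose running time and list size are $q^{O(1)}$. In particular, both are $\ell^{O(1)}$ if $q$ is a prime with $\ell \leq q \leq 2\ell$.
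\item
For every fixed square $q$ of large enough characteristic, and for infinitely many $\ell$, one can construct in deterministic time $\ell^{O(1)}$ an $\Fq$-linear code of dimension $k$ in $(\Fq^{\eta \times m})^\ell$ that has a deterministic list decoder up to relative sum-rank radius $\rho$, with running time $\ell^{O(1)}$ and list size $O(1)$.
\item
Over every finite field, every code of rate at least $R^*(\rho)+\eps$ has a list of size $q^{\Omega(\ell)}$ at relative sum-rank radius $\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a received word $\mathbf{B}$, let $\mathcal{V}_i$ be the constraint in Lemma \ref{lemma determinantal} for $A = I_\eta$ and $B = B_i$. Let $\mathbf{C}$ be a codeword within distance $\rho n$ of $\mathbf{B}$, and put $b_i = \Rk(B_i-C_i)$. Since $\psi$ is convex and decreasing, the total score of $\mathbf{C}$ is at least
$$ \sum_{i=1}^\ell \psi(b_i) \geq \ell\, \psi\left( \frac{1}{\ell}\sum_{i=1}^\ell b_i \right) \geq \ell\, \psi(\rho\eta) = R^*(\rho)N\ell \geq k+\eps\ell. $$
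So $\mathbf{C}$ appears in the list produced by Theorem \ref{th multiplicity} or Theorem \ref{th fixed field}, with $\delta = m$. After removing from that list the codewords that are too far from $\mathbf{B}$, we obtain Items 1 and 2. Item 3 is Proposition \ref{prop converse}.
\end{proof}

\begin{example} [\textbf{Square blocks}]
For $\eta = m = 2$, the codeword of $f$ in $\mathcal{C}_{4,k}$ consists of the matrices
$$ \left( \begin{array}{cc} f(\alpha_i) & f^{(1)}(\alpha_i) \\ f^{(2)}(\alpha_i) & f^{(3)}(\alpha_i) \end{array} \right), \qquad i = 1, \ldots, \ell. $$
Here $R^*(\rho) = 1-3\rho/2$ for $\rho \leq 1/2$, and $R^*(\rho) = (1-\rho)/2$ for $\rho \geq 1/2$. For instance, at any rate below $1/4$, we can list decode an error of rank one in every block. No code of positive asymptotic rate corrects all such errors uniquely. For square blocks of any size, we have that $R^*(\rho) \geq (1-\rho)^2$, so at rate $R$ we reach every relative radius below $1-\sqrt{R}$.
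\end{example}

\begin{remark}
These codes may contain a few words of low weight, such as those of constant polynomials. They can be removed by giving up $O(1)$ dimensions. Decoding the zero word lists the $q^{O(1)}$ non-zero codewords of weight at most $\rho n$. The method of conditional expectations finds a linear form that vanishes on at most a fraction $1/q$ of them. Repeating this $O(1)$ times leaves a subcode of minimum sum-rank distance larger than $\rho n$.
\end{remark}

\begin{remark}
Blocks of different lengths, as in \cite{linearizedRS}, are also covered. Let the $i$-th block have size $\eta_i \times m_i$, with $\eta_i m_i \leq N$, and fill it with the first $\eta_i m_i$ derivatives. A variety in these coordinates keeps its codimension when it is pulled back to $\overline{\mathbb{F}}_q^{\,N}$. Hence we list all codewords whose error ranks $b_i$ satisfy $\sum_i (\eta_i-b_i)(m_i-b_i) \geq k+\eps\ell$.
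\end{remark}

\subsection{Unknown networks}

In the operator channel \cite{koetter}, the receiver does not know how the network combines the packets. In the $i$-th shot, the sender transmits the row space $\mathcal{X}_i \subseteq \Fq^{\eta+m}$ of $(I_\eta \mid C_i)$, and the receiver obtains an arbitrary subspace $\mathcal{Y}_i \subseteq \Fq^{\eta+m}$. The numbers of deleted and inserted dimensions are
$$ a_i = \eta-\dim(\mathcal{X}_i \cap \mathcal{Y}_i) \quad \textrm{and} \quad b_i = \dim(\mathcal{Y}_i)-\dim(\mathcal{X}_i \cap \mathcal{Y}_i). $$
They are unknown to the receiver and may change from shot to shot.

\begin{corollary}
Let $\mathcal{C}$ be a code of dimension $k$ from Theorem \ref{th multiplicity} or Theorem \ref{th fixed field}, with $N = \eta m$ and $\delta = m$. Given $\mathcal{Y}_1, \ldots, \mathcal{Y}_\ell$, one can list all codewords such that
$$ \sum_{i=1}^\ell (\eta-a_i)(m-b_i) \geq k+\eps\ell, $$
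with the running time and list size given in that theorem.
\end{corollary}
\begin{proof}
Let the $y_i$ rows of $(A_i \mid B_i)$ be a basis of $\mathcal{Y}_i$. The vector $\mathbf{u}(A_i \mid B_i)$ lies in $\mathcal{X}_i$ if, and only if, $\mathbf{u}(B_i-A_iC_i) = \mathbf{0}$. Hence $b_i = \Rk(B_i-A_iC_i)$ and $\eta-a_i = y_i-b_i$. Now apply the theorem to the constraints in Lemma \ref{lemma determinantal}.
\end{proof}

We end with two open problems. The first is to obtain Theorem \ref{th capacity} in small characteristic. Proposition \ref{prop local} holds there, but Lemma \ref{lemma solving} does not. The second is to find a decoder whose running time is also polynomial in the block size.

\appendix

\section{Proof of Lemma \ref{lemma precode}} \label{app precode}

We use the following result on folded Reed-Solomon codes \cite{guruswami-rudra}. The algorithm is from \cite{guruswami-wang}, and the constant list size is from \cite{krsw}.

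\begin{lemma} [\textbf{\cite{guruswami-wang, krsw}}] \label{lemma folded}
For all $L_0 \geq 1$ and $0 < \gamma < 1$, there exist integers $h$ and $L$ with the following property. Let $q_1$ be a prime power and let $hv < q_1$. The $h$-folded Reed-Solomon code in $(\mathbb{F}_{q_1}^h)^v$ of dimension $\lfloor (1-\gamma)hv \rfloor$ over $\mathbb{F}_{q_1}$ has at most $L$ codewords in any product of $v$ sets of size at most $L_0$. They can be listed in deterministic time $q_1^{O(1)}$.
\end{lemma}

We first build an inner code in $(\Fq^t)^{u_0}$, for any $u_0$, by a greedy form of the Zyablov-Pinsker argument. Call a product of $u_0$ subsets of $\Fq^t$, each of size at most $q^{\gamma t}$, a \textit{box}. Put $j = \lceil q^t/\gamma \rceil$, and call a $j$-tuple of vectors \textit{bad} if it is linearly independent and contained in one box. The number of bad tuples is at most
$$ 2^{q^tu_0}\, q^{\gamma tu_0j} \leq q^{2\gamma tu_0j}. $$
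A random linear form vanishes on a given bad tuple with probability $q^{-j}$. So we may choose linear forms one at a time, each of which vanishes on at most a fraction $q^{-j}$ of the bad tuples that all the previous forms annihilate. After $\lfloor 2\gamma tu_0 \rfloor+1$ forms, no bad tuple lies in the common kernel. This kernel has dimension at least $(1-2\gamma)tu_0-1$, and it has at most $L_0 = q^j$ elements in any box. Exhaustive search constructs it, and intersects it with a box, in time $2^{O(u_0)}$.

The constant $L_0$ does not depend on $u_0$. Take $h$ and $L$ from Lemma \ref{lemma folded}, and define
$$ a = \lceil \log_q(hu+1) \rceil, \qquad u_0 = \left\lceil \frac{ah+1}{(1-2\gamma)t} \right\rceil, \qquad v = \lfloor u/u_0 \rfloor. $$
Then $u_0 = \Theta(\log u)$, so all the searches above take time $u^{O(1)}$. Consider the folded Reed-Solomon code over $\mathbb{F}_{q^a}$ of length $v$. Its symbols have dimension $ah$ over $\Fq$, so we may map each of them into the inner code by an injective $\Fq$-linear map. After padding with zeros, we obtain an $\Fq$-linear code $\mathcal{O} \subseteq (\Fq^t)^u$ of dimension
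$$ a\lfloor (1-\gamma)hv \rfloor = \big( (1-\gamma)(1-2\gamma)-o(1) \big)\, tu, $$
which is at least $(1-3\gamma)tu$ for large $u$. Given $S_1, \ldots, S_u$, the inner code leaves at most $L_0$ candidates for each outer symbol. Lemma \ref{lemma folded} then lists the at most $L$ codewords that remain. \qed

\end{document}
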